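\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
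\newcommand{\ra}{\rangle}
\newcommand{\spp}{\sigma_{\mathrm{ev}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[$L^p$-spectrum on products with symmetric spaces]
{$L^p$-spectrum of the Dirac operator on products with symmetric spaces of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J50, 53C27, 53C35, 22E46}
\keywords{Dirac operator, $L^p$-spectrum, symmetric space, homogeneous vector bundle, Langlands classification}

\begin{abstract}
For all $p\in[1,\infty]$ we compute the $L^p$-spectrum of the Dirac operator on the product of a simply connected symmetric space of non-positive curvature with a closed spin manifold. This extends a theorem of Ammann and Gro\ss e on real hyperbolic spaces. In higher rank the answer involves several parabolic regions instead of one. The method also gives the $L^p$-spectrum of the Casimir operator on every homogeneous vector bundle over such a symmetric space.
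\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

How the $L^p$-spectrum of a geometric operator varies with $p$ is closely tied to volume growth. For the Laplacian on functions, Sturm \cite{St} proved that it does not vary if the Ricci curvature is bounded below and volumes grow uniformly subexponentially. On hyperbolic space it fills a parabolic region that widens as $p$ moves away from $2$, see Davies, Simon and Taylor \cite{DST}. Taylor \cite{Ta} showed that a single parabolic region is also the answer on every symmetric space of noncompact type.

For vector bundles the picture is less complete. Charalambous and Lu \cite{CL} enclosed the $L^p$-spectrum of the Hodge Laplacian in a parabolic region under general curvature and growth assumptions, and they computed it on real hyperbolic space. For homogeneous bundles over general symmetric spaces, Carron \cite{Ca} gave pointwise bounds for Green and heat kernels, and Bamler \cite{Ba} studied the $L^1$-decay of heat kernels.

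For the Dirac operator, an analogue of Sturm's theorem is due to Charalambous and Gro\ss e \cite{CG}. The $L^2$-spectrum was computed by Bunke \cite{Bu} on real hyperbolic spaces and by Camporesi and Pedon \cite{CP} on the other spaces of rank one. Goette and Semmelmann \cite{GS} found the $L^2$-eigenvalues in any rank. The result closest to ours is the theorem of Ammann and Gro\ss e \cite[Theorem~1.1]{AG}, which gives the $L^p$-spectrum on products of a real hyperbolic or Euclidean space with a closed manifold. We are not aware of a computation with $p\ne2$ for any other symmetric space of noncompact type, not even for the complex hyperbolic plane.

Here we treat all of these spaces. Let $X$ be a simply connected Riemannian symmetric space of non-positive sectional curvature, $\dim X\geq1$, with base point $o$. It may be reducible and it may have a Euclidean factor. Let $N$ be a closed Riemannian spin manifold, possibly a point, and put $M=X\times N$.

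Let $\fk$ be the isotropy algebra of the non-Euclidean part of $X$, with the scalar product induced by the metric, see Subsection~\ref{sub.sym}. Let $\cO\subset\fk$ be the adjoint orbit through the half sum of the positive roots of $\fk$. For a unit vector $v\in T_oX$ with stabilizer $\fk_v\subset\fk$ we set
\[
 h(v):=\tr\sqrt{-R^X(\,\cdot\,,v)v},\qquad \delta(v):=\dist(\cO,\fk_v).
\]
Thus $h(v)$ is the unnormalized mean curvature of the horosphere normal to $v$. We call $X$ \emph{exceptional} if it is a product of spaces $\mathrm{SU}(a,b)/\mathrm S(\mathrm U(a)\times\mathrm U(b))$ with $a+b$ odd. By \cite{GS} these are the spaces that carry $L^2$-harmonic spinors, and we orient them so that these spinors are positive.

\begin{thm}\label{main}
Let $p\in[1,\infty]$, and let $\lambda_0\geq0$ be the smallest absolute value of an eigenvalue of the Dirac operator $D^N$ of $N$. Put $\spp:=\Spec(D^N)$ if $X$ is exceptional, and $\spp:=\emptyset$ otherwise. Then the Dirac operator $D$ of $M=X\times N$ has $L^p$-spectrum
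\[
 \sigma_p:=\spp\ \cup\bigcup_{v\in T_oX,\ |v|=1}
 \left\{\mu\in\C\ \middle|\ \mu^2=\lambda_0^2+\delta(v)^2+\kappa^2,\ \
 |\Im\kappa|\leq h(v)\left|\frac1p-\frac12\right|\right\}.
\]
Consequently, $D$ is invertible on $L^p$ exactly when $\lambda_0>0$ and $\lambda_0^2+\delta(v)^2>h(v)^2\left(\frac1p-\frac12\right)^2$ for all unit vectors $v$.
\end{thm}

For the $(k+1)$-dimensional space of constant curvature $-c^2$ one has $h\equiv ck$ and $\delta\equiv0$, which gives back the theorem of \cite{AG}. In general finitely many $v$ suffice, and their contributions can be read off from root data. Two new effects occur, see the examples in Section~\ref{sec.lower}. The number of regions needed can be as large as the rank of $X$, in contrast to Taylor's theorem. Moreover, $\sigma_p$ need not be invariant under $\mu\mapsto-\mu$.

Most of the proof does not use spinors. Let $\Delta_E$ be minus the Casimir operator on a homogeneous Hermitian vector bundle $E\neq0$ over $X$. On differential forms this is the Hodge Laplacian. In \eqref{def.b} we define a real number $b_E(v)$ in terms of the tempered representations of the centralizer of $v$.

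\begin{thm}\label{bundle}
For $p\in[1,\infty]$ the $L^p$-spectrum of $\Delta_E$ is the union of the set of its $L^2$-eigenvalues with
\[
 \bigcup_{v\in T_oX,\ |v|=1}\left\{b_E(v)+\kappa^2\ \middle|\ |\Im\kappa|\leq h(v)\left|\frac1p-\frac12\right|\right\}.
\]
\end{thm}

The proof in \cite{AG} rests on an ordinary differential equation for the Green function, which is not available in higher rank. We do not estimate the Green function. Instead we combine Godement's algebras of spherical functions \cite{Go}, Herz's majorization principle \cite{He}, the Langlands classification \cite{La} and Parthasarathy's Dirac inequality \cite{Pa}. The facts that we quote from representation theory are stated in Section~\ref{sec.prelim}. Appendix~\ref{app} contains two standard lemmas on invariant elliptic operators.

\medskip
\noindent{\it Outline of the proof of Theorem~\ref{main}}

Section~\ref{sec.alg}: A Banach algebra argument attaches to each spectral value an irreducible representation that consists of eigensections of controlled growth.

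Section~\ref{sec.growth}: The growth condition bounds the Langlands parameter of this representation. This produces the vector $v$ and the term $h(v)$.

Section~\ref{sec.modes}: We compute $b_E(v)$ for the spinor bundle. This produces the term $\delta(v)$.

Section~\ref{sec.upper}: After separating the modes along $N$, we conclude that the spectrum lies in $\sigma_p$.

For the reverse inclusion we build test sections from induced representations in Section~\ref{sec.test}, where Theorem~\ref{bundle} is proved as well. In Section~\ref{sec.lower} we pass from $D^2$ to $D$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec.prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Notations and conventions}
As in \cite{AG}, a differential operator $P$ is considered on $L^p$ with domain $\{u\in L^p\mid Pu\in L^p\}$. Its spectrum is $\Spec_{L^p}(P)$, and $p^*$ is the exponent conjugate to $p$. For $b\in\R$ and $a\geq0$ let $\Pi(b,a):=\{b+\kappa^2\mid|\Im\kappa|\leq a\}$. Then
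\begin{equation}\label{parab}
 \Pi(b,0)=[b,\infty),\qquad
 \Pi(b,a)=\Big\{x+\ii y\ \Big|\ x\geq b-a^2+\frac{y^2}{4a^2}\Big\}\quad\text{for }a>0.
\end{equation}
So $\Pi(b,a)$ grows when $a$ increases or $b$ decreases.

The sets in Theorems~\ref{main} and~\ref{bundle} are invariant under complex conjugation and under $p\mapsto p^*$. By Lemma~\ref{dual} it is enough to prove the theorems for $p\geq2$. In the proofs we therefore fix
\[
 p\in[2,\infty],\qquad t:=1-\tfrac2p\in[0,1].
\]

\subsection{Symmetric spaces and homogeneous bundles}\label{sub.sym}
Let $X=\R^n\times X_1\times\dots\times X_j$ be the de Rham decomposition. We write $X=G/K$ with $G=\R^n\times G_1\times\dots\times G_j$, where $G_i$ is a connected finite cover of the identity component of the isometry group of $X_i$. Let $\fg=\fk\oplus\fp$ be the Cartan decomposition, $\fp=T_oX$, and let $\theta$ be the Cartan involution. The covers are chosen such that $K\to\mathrm{SO}(\fp)$ lifts to $\mathrm{Spin}(\fp)$. Then $G$ is a connected real reductive group in the sense of \cite{Wa}, and $K$ is compact and connected. We put $|g|:=\dist(o,go)$.

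The metric on $\fp$ extends to an invariant symmetric bilinear form $B$ on $\fg$, which is a positive multiple of the Killing form on each $\fg_i$. We use the scalar product $\la Y,Z\ra=-B(Y,\theta Z)$. On complex linear forms it is extended bilinearly. Weights of a compact torus are written as $\ii\alpha$, and we call the real linear form $\alpha$ the weight. In this way the half sum $\varrho_\fk$ of the positive roots of $\fk$ is a vector in $\fk$, and $\cO=\Ad(K)\varrho_\fk$.

For a $\theta$-stable subalgebra $\fl\subset\fg$ let $\Omega_\fl$ be the Casimir element of $B|_\fl$, and let $\varrho_\fl$ be the half sum of the positive roots of $\fl_\C$. The element
\[
 C_\fl:=\Omega_\fl+|\varrho_\fl|^2
\]
acts on a representation $\pi$ with infinitesimal character $\Lambda$ by the scalar $c(\pi):=B(\Lambda,\Lambda)$.

A finite-dimensional unitary representation $(\tau,E)$ of $K$ defines a bundle over $X$, again called $E$. Its sections are the maps $u\colon G\to E$ with $u(gk)=\tau(k)^{-1}u(g)$, and $G$ acts on them by left translation. The center $Z(\fg)$ of the enveloping algebra acts by $G$-invariant differential operators. The operator $\Delta_E:=-\Omega_\fg=|\varrho_\fg|^2-C_\fg$ is of Laplace type.

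\subsection{Spherical functions}
We refer to \cite[Chapters 3 and 4]{GV}. Let $\fa\subset\fp$ be maximal abelian, with closed positive chamber $\fa^+$ and Weyl group $W$. Let $\rho$ be the half sum of the positive restricted roots, counted with multiplicities. In the coordinates $k\exp(H)o$, $H\in\fa^+$, the volume density of $X$ is $O(e^{2\rho(H)})$.

Write $g=u\,a(g)\,k(g)$ for the Iwasawa decomposition $G=UAK$. For $\eta\in\fa^*$ let
\[
 \varphi_\eta(g):=\int_K a(kg)^{\eta+\rho}\dd k .
\]
This function is positive and $K$-biinvariant, it is $W$-invariant in $\eta$, and $\varphi_\eta(g^{-1})=\varphi_{-\eta}(g)$. From $a(xg)=a(x)\,a(k(x)g)$ we get
\begin{equation}\label{mean}
 \int_K a(xkg)^{\eta+\rho}\dd k=a(x)^{\eta+\rho}\varphi_\eta(g),\qquad
 \int_K\varphi_\eta(xkg)\dd k=\varphi_\eta(x)\varphi_\eta(g).
\end{equation}
Kostant's convexity theorem \cite{Ko} and Harish-Chandra's estimate for $\varphi_0$ give constants $C,d$ with
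\begin{equation}\label{phi.est}
 \varphi_\eta(\exp H)\leq C(1+|H|)^d\,e^{-\rho(H)}\max_{w\in W}e^{\eta(wH)}\qquad\text{for }H\in\fa^+.
\end{equation}
Our weight function will be
\[
 \varphi:=\varphi_{t\rho}=\varphi_{-t\rho}.
\]
It satisfies $\varphi(g^{-1})=\varphi(g)$, and $\varphi\equiv1$ if $p=\infty$. The formula for $a(xg)$ also shows that $\varphi(g'gg'')\leq C\varphi(g)$ for all $g\in G$ as long as $g',g''$ stay in a compact set.

\subsection{Induced representations}
Let $v\in\fp$ be a unit vector. All quantities attached to $v$ are invariant under conjugation by $K$, so we may take $v\in\fa^+$. The centralizer of $v$ in $\fg$ is an orthogonal sum $\fl_v\oplus\fa_v$, where $\fa_v$ is the intersection of its center with $\fp$. We write $\fl_v=\fk_v\oplus\fp_v$ with $\fp_v\subset\fp$. Let $\fu_v$ be the sum of the eigenspaces of $\ad v$ with positive eigenvalue. These algebras belong to the Langlands decomposition $L_vA_vU_v$ of a parabolic subgroup. We put $K_v:=K\cap L_v$.

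Linear forms on $\fa_v$ are extended by zero to its orthogonal complement in $\fa$. Then the form $\rho_v:=\frac12\tr\ad|_{\fu_v}$ on $\fa_v$ is the half sum of the restricted roots $\alpha$ with $\alpha(v)>0$. Since $R^X(\,\cdot\,,v)v=-(\ad v)^2$ on $\fp$, we have
\begin{equation}\label{rho.v}
 \tfrac12h(v)=\rho(v)=\rho_v(v)\leq|\rho_v|,\qquad
 \rho_v(wH)\leq\rho(H)\quad\text{for }H\in\fa^+,\ w\in W .
\end{equation}

Matrix coefficients are always formed with vectors that are finite under the maximal compact subgroup. Let $\Xi_v$ be the function $\varphi_0$ of the group $L_v$. By a \emph{tempered} representation of $L_v$ we mean an irreducible unitary representation $\sigma$ whose matrix coefficients are $O((1+|l|)^d\,\Xi_v(l))$ for some $d$. For such $\sigma$ and $\nu\in\fa_v^*\otimes\C$, let $I(v,\sigma,\nu)$ be the representation of $G$ by right translation on functions with
\[
 f(ublg)=b^{\nu+\rho_v}\sigma(l)f(g),\qquad u\in U_v,\ b\in A_v,\ l\in L_v,
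\]
and with the scalar product of $L^2(K)$. We use the following properties, see \cite[Section 5.2]{Wa} and \cite[Chapters III and IV]{BW}.
\begin{itemize}
\item[(I1)] $I(v,\sigma,\nu)$ is admissible of finite length, and $c(I(v,\sigma,\nu))=c(\sigma)+\la\nu,\nu\ra$.
\item[(I2)] $I(v,\sigma,\nu)$ shares a $K$-type with $E$ if and only if $\Hom_{K_v}(\sigma,E)\neq0$.
\item[(I3)] The matrix coefficients of $I(v,\sigma,\nu)$ are $O((1+|g|)^d\varphi_{\Re\nu}(g))$ for some $d$.
\end{itemize}
We recall the reason for (I3). If $kg=ublk'$ with $k,k'\in K$, then $|l|\leq|g|$, and for $K$-finite $f,f'$
\[
 |\la f(kg),f'(k)\ra|\leq C(1+|g|)^d\,b^{\Re\nu+\rho_v}\,\Xi_v(l)
 =C(1+|g|)^d\int_{K_v}a(k''kg)^{\Re\nu+\rho}\dd k''.
\]
Now integrate over $k\in K$. The same three properties hold for parabolic induction inside $L_v$.

We can now define the constant of Theorem~\ref{bundle}:
\begin{equation}\label{def.b}
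 c_E(v):=\sup\{c(\sigma)\mid\sigma\text{ tempered},\ \Hom_{K_v}(\sigma,E)\neq0\},\qquad
 b_E(v):=|\varrho_\fg|^2-c_E(v).
\end{equation}
The set is not empty, as every $K_v$-type occurs in a unitary principal series of $L_v$. Unitarity implies that $c(\sigma)$ is real and at most $|\varrho_{\fl_v}|^2+\|\tau(\Omega_{\fk_v})\|$.

\subsection{Two theorems from representation theory}

\begin{thm}[Langlands classification, \cite{La}, {\cite[Sections 5.2--5.4]{Wa}}, {\cite[Chapter IV]{BW}}]\label{langlands}
For an irreducible admissible $(\fg,K)$-module $V$ one of the following holds.
\begin{itemize}
\item[(a)] The matrix coefficients of $V$ are in $L^2(G)$.
\item[(b)] $V$ is a subquotient of some $I(v,\sigma,\nu)$, where $v\in\fa^+$ is a unit vector, $\sigma$ is tempered, and $\Re\nu=\beta\la v,\cdot\,\ra$ with $\beta\geq0$. If $\beta>0$, then there are a matrix coefficient $F$ of $V$ and $l\in L_v$ such that $e^{r(\rho-\nu)(v)}F(l\exp rv)$ has a non-zero limit as $r\to\infty$.
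\end{itemize}
\end{thm}

Let us match this with the usual formulation. There $V$ is the quotient of a representation induced from data $(\sigma,\nu)$ by the kernel of the standard intertwining operator $j$. Here $\sigma$ is tempered, and $\Re\nu$ has positive scalar product with all roots in the nilradical.

If $\Re\nu\neq0$, the parabolic subgroup is the one of the unit vector $v$ in the direction of $\Re\nu$. By Langlands' limit formula, the limit in (b) for the coefficient of $f,f'$ is a fixed non-zero multiple of $\la\sigma(l)(jf)(1),f'(1)\ra$. Take $jf\neq0$ and $0\neq f'\perp\ker j$, so that we have a coefficient of $V$. After translating $f$ and $f'$ by elements of $K$, both values at $1$ are non-zero. Then a suitable $l$ exists because $\sigma$ is irreducible.

If $\Re\nu=0$, then $V$ is itself tempered. If $X$ has a Euclidean factor, (b) holds with $\beta=0$ and $v$ tangent to that factor. Otherwise $V$ is square integrable, or it is a summand of a representation unitarily induced from a discrete series of a proper parabolic subgroup.

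\begin{thm}[Discrete series, \cite{AS}, {\cite[Chapter 6]{Wa}}]\label{discrete}
Let $L$ be a connected real reductive group with maximal compact subgroup $K_L$, and assume that a maximal torus $T\subset K_L$ is a Cartan subgroup of $L$. Fix a positive system of roots, and let $\varrho_c$ and $\varrho_n$ be the half sums of its compact and noncompact roots. Assume that $\la\xi,\alpha\ra>0$ for all positive roots $\alpha$, and that $\xi+\varrho_n-\varrho_c$ is the weight of a character of $T$. Then $L$ has an irreducible square integrable representation $\pi$ with $c(\pi)=|\xi|^2$ that contains the $K_L$-type of highest weight $\xi+\varrho_n-\varrho_c$.
\end{thm}

\subsection{Spinors on $X$ and on $X\times N$}\label{sub.spin}
The spinor bundle of $X$ is the homogeneous bundle of a spinor module $S$ of $\fp$. The next theorem states Parthasarathy's formula and the Dirac inequality that follows from it.

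\begin{thm}[\cite{Pa}, {\cite[Chapter II]{BW}}, {\cite[Chapter 3]{HP}}]\label{partha}
\hfill
\begin{itemize}
\item[(i)] $(D^X)^2=|\varrho_\fk|^2-C_\fg$.
\item[(ii)] Let $\sigma$ be an irreducible unitary representation of $L_v$, and let $S'$ be a spinor module of $\fp_v$. If $\gamma$ is the highest weight of a $\fk_v$-type in $\sigma\otimes S'$, then $c(\sigma)\leq|\gamma+\varrho_{\fk_v}|^2$.
\end{itemize}
\end{thm}

\begin{thm}[Goette--Semmelmann \cite{GS}]\label{gs}
The following are equivalent: $D^X$ has an $L^2$-eigenvalue; $\varrho_\fk$ commutes with no non-zero vector of $\fp$; $X$ is exceptional. In this case $\dim X$ is even, $0$ is the only $L^2$-eigenvalue, and all $L^2$-harmonic spinors have the same chirality.
\end{thm}

In \cite{GS} the second condition is phrased as equality of the ranks of $\fg$ and $\fk$ together with $\fg$-regularity of $\varrho_\fk$. Euclidean factors are excluded there. If $X$ has one, all three conditions fail, the first by the Fourier transform along that factor.

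Let $\cH$ be the space of smooth sections of the spinor bundle of $M$ over $\{o\}\times N$. The Clifford algebra of $\fp$ acts on $\cH$, and so does $K$ via $\mathrm{Spin}(\fp)$. Smooth spinors on $M$ are smooth $K$-equivariant maps $G\to\cH$. We have
\[
 D=D_1+D_2,\qquad D_1u=\sum_i e_i\cdot\partial_{e_i}u ,
\]
where $(e_i)$ is an orthonormal basis of $\fp$ and $\partial_{e_i}$ is the left invariant derivative. The operator $D_2$ is the Dirac operator along $N$. It acts on $\cH$ and anticommutes with Clifford multiplication by $\fp$, and $D_2^2$ consists of one or two copies of $(D^N)^2$. If $\dim X$ is even, we fix signs by the identification
\begin{equation}\label{even}
 D=D^X\otimes1+\omega_X\otimes D^N,
\end{equation}
where $\omega_X$ is the chirality operator.

For $\lambda\geq0$ with $\lambda^2\in\Spec((D^N)^2)$ let $E_\lambda:=\ker(D_2^2-\lambda^2)\subset\cH$. This is a finite-dimensional Clifford module, so as a $K$-module it is a sum of copies of $S$. We call sections of $E_\lambda$ over $X$ spinors \emph{in the mode} $\lambda$. On them $D$ restricts to a formally self-adjoint, $G$-invariant elliptic operator $D^{(\lambda)}$ on $X$, and
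\begin{equation}\label{square}
 (D^{(\lambda)})^2=D_1^2+\lambda^2,\qquad D_1^2=|\varrho_\fk|^2-C_\fg .
\end{equation}

\begin{lem}\label{ev}
The union over $\lambda$ of the sets of $L^2$-eigenvalues of $D^{(\lambda)}$ is $\spp$.
\end{lem}

\begin{proof}
An $L^2$-eigensection $u$ of $D^{(\lambda)}$ is an eigensection of $D_1^2$, which is a sum of copies of $(D^X)^2$. By Theorem~\ref{gs}, $X$ is exceptional and $D_1u=0$. For exceptional $X$ our orientation gives $\omega_X=1$ on the $L^2$-kernel of $D^X$. By \eqref{even}, $D$ acts as $1\otimes D^N$ on the tensor product of this kernel with the spinors on $N$. This gives both inclusions.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Representations attached to spectral values}\label{sec.alg}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout this section, $P$ is a formally self-adjoint, $G$-invariant elliptic differential operator of order one or two on a homogeneous bundle $E$ over $X$.

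Let $\cA_0$ be the algebra of $G$-invariant, properly supported smoothing operators on $E$. These are the operators
\[
 (Tu)(x)=\int_G f_T(g)\,u(xg)\dd g,\qquad
 f_T\in C_c^\infty(G,\End E),\quad f_T(k_1gk_2)=\tau(k_1)f_T(g)\tau(k_2).
\]
Composition corresponds to convolution. As $G$ is connected, every $z\in Z(\fg)$ commutes with right translations, so $zT=Tz\in\cA_0$. With $|f_T|$ the pointwise operator norm, we set
\[
 \|T\|_\varphi:=\int_G|f_T(g)|\,\varphi(g)\dd g .
\]
Since $|f_T|$ is $K$-biinvariant, the second identity in \eqref{mean} shows that this norm is submultiplicative. Hence the completion $\cA$ of $\cA_0$ is a Banach algebra. The following lemma is a case of Herz's principle \cite{He}.

\begin{lem}\label{herz}
For $q\in\{p,p^*\}$ and $T\in\cA_0$ we have $\|T\|_{L^q\to L^q}\leq\|T\|_\varphi$.
\end{lem}

\begin{proof}
If $p=\infty$, then $\varphi\equiv1$, and this is Young's inequality. Otherwise let $\psi(x):=a(x)^{2\rho/(qq^*)}$. The functions $\psi^q$ and $\psi^{q^*}$ are $a(x)^{\pm t\rho+\rho}$. By \eqref{mean} and $\varphi(g^{-1})=\varphi(g)$,
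\[
 \int_G|f_T(x^{-1}y)|\,\psi(y)^{q^*}\dd y=\|T\|_\varphi\,\psi(x)^{q^*},\qquad
 \int_G|f_T(x^{-1}y)|\,\psi(x)^{q}\dd x=\|T\|_\varphi\,\psi(y)^{q}.
\]
Schur's test gives the claim.
\end{proof}

\begin{lem}\label{deriv}
Let $F\in C^\infty(G)$ be an eigenfunction of $\Omega_\fg$ that is $K$-finite on both sides and $O(\varphi)$. Then $F$ is real analytic, and its derivatives by left and right invariant differential operators satisfy the same assumptions.
\end{lem}

\begin{proof}
Split $F$ into its finitely many isotypic components under right translation by $K$. Each of them is $O(\varphi)$ and is an eigenfunction of the left invariant elliptic operator $\Omega_\fg-2\Omega_\fk$ on $G$. So it is analytic. Interior elliptic estimates bound a left invariant derivative at $g$ by $C\sup_{g'\in\mathcal U}\varphi(gg')\leq C'\varphi(g)$, where $\mathcal U$ is a fixed compact neighbourhood of $1$. Right invariant derivatives are treated in the same way. Differentiation preserves $K$-finiteness and the eigenvalue equation.
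\end{proof}

\begin{prop}\label{rep}
Let $\mu\in\Spec_{L^p}(P)$. Then for $\mu'=\mu$ or $\mu'=\bar\mu$, the space of smooth solutions of $Pu=\mu'u$ contains an irreducible admissible $(\fg,K)$-module $V$ with the following properties: $V$ shares a $K$-type with $E$, and all matrix coefficients of $V$ are $O(\varphi)$. For $u\in V$ and $e\in E$ the function $g\mapsto\la u(g^{-1}),e\ra$ is one of these coefficients.
\end{prop}

\begin{proof}
By Lemma~\ref{dual}, $P-\bar\mu$ is not invertible on $L^{p^*}$. If it is bounded below, then its range is closed and proper, so $P-\mu$ has a kernel in $L^p$. In any case there are $\mu'\in\{\mu,\bar\mu\}$ and $q\in\{p,p^*\}$ such that $P-\mu'$ is not bounded below on $L^q$. Let $Q$ be the parametrix of Lemma~\ref{param}, so that $Q(P-\mu')=1-R'$ with $R'\in\cA_0$.

\emph{Step 1: A maximal ideal.} Let $J\subset\cA$ be the closure of $\cA_0(P-\mu')$. It is a left ideal. For $T\in\cA_0$ and $u$ in the domain of $P$ on $L^q$ we have
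\[
 u=(Q+T)(P-\mu')u+\big(R'-T(P-\mu')\big)u .
\]
As $P-\mu'$ is not bounded below, Lemma~\ref{herz} forces $\|R'-T(P-\mu')\|_\varphi\geq1$. Hence $R'\notin J$. Moreover, $TQ\in\cA_0$ and $T-TR'=TQ(P-\mu')$. By continuity,
\begin{equation}\label{modular}
 T-TR'\in J\qquad\text{for all }T\in\cA .
\end{equation}
Thus $J$ is a proper modular left ideal. It lies in a maximal modular left ideal $\fm$, and such ideals of a Banach algebra are closed. The Banach space $\cA/\fm$ is an algebraically simple $\cA$-module, and $T[R']=[T]$ for all $T\in\cA$.

\emph{Step 2: $Z(\fg)$ acts by scalars.} Let $z\in Z(\fg)$. For $T_0\in\cA_0$ and $T\in\cA$ we have
\[
 T_0\,T\,(zR')=(zT_0)\,T\,R',
\]
first for $T\in\cA_0$ and then by continuity. Let $T\in\fm$. Then $TR'\in\fm$ by \eqref{modular}, so the class $[T(zR')]$ is annihilated by $\cA_0$, and hence by $\cA$. The classes annihilated by $\cA$ form a submodule that does not contain $[R']$, so it is zero. This shows $\fm\,(zR')\subset\fm$.

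Therefore $[T]\mapsto[T(zR')]$ is a bounded module endomorphism of $\cA/\fm$. Let $\chi(z)$ be a point of its spectrum. Subtracting $\chi(z)$ gives a non-bijective endomorphism of a simple module, which must vanish. For $T\in\cA_0$ we have $T(zR')=(Tz)R'$, so with \eqref{modular} we obtain
\begin{equation}\label{central}
 T\,(z-\chi(z))\in\fm\qquad\text{for all }T\in\cA_0,\ z\in Z(\fg).
\end{equation}

\emph{Step 3: A joint eigensection.} By the Hahn--Banach theorem there is a bounded functional $\ell\neq0$ on $\cA$ that vanishes on $\fm$. As $\cA$ is a subspace of $L^1(G,\varphi\dd g;\End E)$, there is a measurable $\Phi\colon G\to\End E$ with $|\Phi|\leq C\varphi$ and
\[
 \ell(T)=\int_G\tr\big(f_T(g)\Phi(g)\big)\dd g .
\]
After averaging over $K\times K$ we may assume $\Phi(k_1gk_2)=\tau(k_2)^{-1}\Phi(g)\tau(k_1)^{-1}$. Then the columns of $\Phi$ are $K$-finite sections of $E$, and $\ell(T)=\tr\,(T\Phi)(1)$.

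Let $Z$ be $P-\mu'$ or one of the operators $z-\chi(z)$. The distribution $Z\Phi$ has the same equivariance as $\Phi$. By $J\subset\fm$ and \eqref{central} we have $\tr\,(TZ\Phi)(1)=\ell(TZ)=0$ for all $T\in\cA_0$. Any test function can be averaged over $K\times K$ to some $f_T$ without changing its pairing with $Z\Phi$. Hence $Z\Phi=0$. In particular $\Phi$ is smooth.

\emph{Step 4: The module $V$.} Under left translation, the columns of $\Phi$ generate a non-zero $(\fg,K)$-module of solutions of $Pu=\mu'u$. It is finitely generated and has an infinitesimal character. By theorems of Harish-Chandra \cite[Sections 3.4 and 4.2]{Wa} it is admissible and of finite length. Let $V$ be an irreducible submodule.

By Lemma~\ref{deriv} all $u\in V$ are analytic and $O(\varphi)$. The $K$-map $V\to E$, $u\mapsto u(1)$, is not zero, since otherwise all derivatives of all $u\in V$ would vanish at $1$. So for some $e\in E$ the $K$-finite functional $u\mapsto\la u(1),e\ra$ is not zero. Its matrix coefficients are the functions $\la u(g^{-1}),e\ra$, which are $O(\varphi)$. The $K$-finite dual of $V$ is irreducible, and $K$ is connected, so this functional generates it under the enveloping algebra. Thus all matrix coefficients are derivatives of these functions, and Lemma~\ref{deriv} applies once more.
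\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Growth estimates for a fixed representation}\label{sec.growth}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now turn the growth condition into a restriction on the Casimir eigenvalue.

\begin{prop}\label{growth}
Let $V$ be as in Proposition~\ref{rep}. Then either $V$ consists of $L^2$-sections, or there is a unit vector $v\in\fp$ with
\[
 -c(V)\in\Pi\big(-c_E(v),\tfrac t2h(v)\big).
\]
\end{prop}

\begin{proof}
In case (a) of Theorem~\ref{langlands} the elements of $V$ are in $L^2$. So let $v,\sigma,\nu,\beta$ be as in case (b). We claim that $\beta\leq\frac t2h(v)$. This is clear if $\beta=0$. If $\beta>0$, then Theorem~\ref{langlands} and \eqref{phi.est} give for large $r$
\[
 e^{r(\beta-\rho(v))}\leq C\,|F(l\exp rv)|\leq C'\varphi(\exp rv)\leq C''(1+r)^d\,e^{r(t-1)\rho(v)} .
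\]
Hence $\beta\leq t\rho(v)=\frac t2h(v)$.

Write $\nu=(\beta+\ii\beta')\la v,\cdot\,\ra+\ii\nu'$, where $\beta'$ and $\nu'$ are real and $\nu'(v)=0$. By (I1),
\[
 -c(V)=-c(\sigma)+|\nu'|^2+(\beta'-\ii\beta)^2\ \in\ \Pi\big(-c(\sigma)+|\nu'|^2,\beta\big).
\]
As $V$ shares a $K$-type with $E$, (I2) gives $c(\sigma)\leq c_E(v)$. The monotonicity of $\Pi$ finishes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tempered modes of the spinor module}\label{sec.modes}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $E=S$ the supremum in \eqref{def.b} can be evaluated without any branching rules.

\begin{prop}\label{modes}
For every unit vector $v\in\fp$ we have $c_S(v)=|\varrho_\fk|^2-\delta(v)^2$, and the supremum defining $c_S(v)$ is attained.
\end{prop}

\begin{proof}
If $Y$ acts skew-symmetrically on a Euclidean space $\mathfrak w$, let $q_{\mathfrak w}(Y)$ be one quarter of the sum of the absolute values of its eigenvalues on $\mathfrak w_\C$. Suppose that a torus acts on $\mathfrak w$ with non-zero weights $\pm\alpha_1,\dots,\pm\alpha_j$. Up to a common multiplicity, its weights on a spinor module of $\mathfrak w$ are $\frac12(\pm\alpha_1\pm\dots\pm\alpha_j)$. Each of these linear forms is bounded above by $q_{\mathfrak w}$.

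For $Y\in\fk$ we have
\begin{equation}\label{support}
 q_\fk(Y)=\max_{Z\in\cO}\la Z,Y\ra .
\end{equation}
Indeed, both sides are $\Ad(K)$-invariant, and for $Y$ in the positive chamber of a maximal torus both equal $\la\varrho_\fk,Y\ra$, cf.\ \cite{Ko}. Put
\[
 m:=\max\{q_\fk(Y)\mid Y\in\fk_v,\ |Y|\leq1\}.
\]
By \eqref{support}, $m$ is the largest length of the orthogonal projection of a point of $\cO$ to $\fk_v$. So $m^2=|\varrho_\fk|^2-\delta(v)^2$, and we have to show that $c_S(v)=m^2$.

\emph{Upper bound.} Let $\fr$ be the orthogonal complement of $\fk_v$ in $\fk$. The map $\ad v$ is a $\fk_v$-isomorphism from $\fr$ to the orthogonal complement of $\fa_v\oplus\fp_v$ in $\fp$. Thus
\begin{equation}\label{p.split}
 \fp\cong\fa_v\oplus\fp_v\oplus\fr
\end{equation}
as $\fk_v$-modules, with trivial action on $\fa_v$. Let $S'$ and $S''$ be spinor modules of $\fp_v$ and $\fr$. Comparing weights, we see that $S$ and $S'\otimes S''$ have the same $\fk_v$-types, and that $S'$ is self-dual.

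Let $\sigma$ be tempered with $\Hom_{K_v}(\sigma,S)\neq0$. Then $\sigma\otimes S'$ and $S''$ share a $\fk_v$-type. Let $\gamma$ be its highest weight. For $Y$ in the maximal torus of $\fk_v$,
\[
 (\gamma+\varrho_{\fk_v})(Y)\leq q_\fr(Y)+q_{\fk_v}(Y)=q_\fk(Y)\leq m|Y| .
\]
Theorem~\ref{partha}(ii) now gives $c(\sigma)\leq|\gamma+\varrho_{\fk_v}|^2\leq m^2$.

\emph{Lower bound.} Choose $Y_0\in\fk_v$ with $|Y_0|=m$ and $q_\fk(Y_0)=m^2$. Let $\fa'\supset\fa_v$ be maximal among the abelian subspaces of $\fp$ that commute with $Y_0$. Write the centralizer of $\fa'$ in $\fg$ as an orthogonal sum $\fl'\oplus\fa'$ with $\fl'=\fk'\oplus\fp'$. Then $Y_0\in\fk'\subset\fk_v$, and by maximality
\begin{equation}\label{inj}
 \ad Y_0\text{ is injective on }\fp'.
\end{equation}
In particular, for a generic unit vector $v'\in\fa'$ we have $\fl'=\fl_{v'}$ and $\fa'=\fa_{v'}$. Let $\ft'\subset\fk'$ be a maximal torus that contains $Y_0$. By \eqref{inj} it is a Cartan subalgebra of $\fl'$.

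Order the linear forms on $\ft'$ lexicographically, using a basis that starts with $Y_0$ if $Y_0\neq0$. Let $\fr'$ be the orthogonal complement of $\fk'$ in $\fk$. Denote by $\varrho_c$, $\varrho_n$, $\varrho_r$ the half sums of the positive weights of $\ft'$ on $\fk'$, $\fp'$, $\fr'$, and put $\xi:=\varrho_c+\varrho_r$. Then $\xi\leq q_\fk$ on $\ft'$, so $|\xi|\leq m$. By the choice of the order, $\xi(Y_0)=q_\fk(Y_0)=m^2$. The equality case of the Cauchy--Schwarz inequality gives
\[
 \xi=\la Y_0,\cdot\,\ra .
\]

We check the assumptions of Theorem~\ref{discrete} for the identity component $L_{v'}^0$ of $L_{v'}$. If $\alpha$ is a positive noncompact root, then $\la\xi,\alpha\ra=\alpha(Y_0)>0$ by \eqref{inj}. The form $\varrho_r$ is the greatest weight of a spinor module of $\fr'$, so it is $\fk'$-dominant. Hence $\la\xi,\alpha\ra\geq\la\varrho_c,\alpha\ra>0$ for positive compact roots $\alpha$. Finally, by \eqref{p.split} for $v'$,
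\[
 \xi+\varrho_n-\varrho_c=\varrho_n+\varrho_r
\]
is the greatest weight of $\ft'$ on $S$. So it is the weight of a character, and it is the highest weight of a $K_{v'}^0$-type of $S$. We obtain a square integrable representation $\pi$ of $L_{v'}^0$ with $c(\pi)=m^2$ that shares a $K_{v'}^0$-type with $S$.

Induce $\pi$ to $L_{v'}$. The result is a finite sum of square integrable, hence tempered, representations, and $C_{\fl'}$ acts on it by $m^2$ because it is $\Ad(L_{v'})$-invariant. Next, $L_{v'}\exp(\fa'\cap\fl_v)$ is the Levi factor of a parabolic subgroup of $L_v$. Induce unitarily from this subgroup to $L_v$, with $\nu=0$. By (I1) and (I3) we get a finite sum of tempered representations $\sigma$ with $c(\sigma)=m^2$. Its restriction to $K_v$ is induced from $\pi|_{K_{v'}^0}$. By Frobenius reciprocity one of the summands satisfies $\Hom_{K_v}(\sigma,S)\neq0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
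\section{The $L^p$-spectrum on $X\times N$ lies in $\sigma_p$}\label{sec.upper}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $p\neq2$ the expansion of a spinor into modes need not converge in $L^p$. We therefore split off finitely many modes and treat the remaining ones together.

\begin{lem}\label{sep}
$\Spec_{L^p}(D)=\bigcup_\lambda\Spec_{L^p}(D^{(\lambda)})$.
\end{lem}

\begin{proof}
For $\Lambda>0$ let $\pr_\Lambda$ be the orthogonal projection of $\cH$ onto the complement of $\bigoplus_{\lambda\leq\Lambda}E_\lambda$. We let it act on spinors on $M$ fibrewise over $X$. The projection onto each $E_\lambda$ has a smooth kernel along $N$. So it is bounded on $L^p(M)$, and its range is $L^p(X,E_\lambda)$ with an equivalent norm. All these projections commute with $G$ and with $D$. Hence $D$ is the direct sum of the $D^{(\lambda)}$, $\lambda\leq\Lambda$, and of its restriction to the range of $\pr_\Lambda$. Given $\mu\in\C$, it remains to show that $D-\mu$ is invertible on this range for large $\Lambda$.

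Let $(D-\mu)Q=1-R$ and $Q(D-\mu)=1-R'$ as in Lemma~\ref{param}. The kernel $R((x,y),(o,y'))$ is smooth and has compact support in $x\in X$. So its expansion into eigensections of $D_2^2$ in the variables $y,y'\in N$ converges absolutely and uniformly. By $G$-invariance the kernel of $\pr_\Lambda R\pr_\Lambda$ tends to zero uniformly on $M\times M$ as $\Lambda\to\infty$, and its support stays within a fixed distance of the diagonal. Thus $\|\pr_\Lambda R\pr_\Lambda\|_{L^p\to L^p}\to0$. The same holds for $R'$.

Choose $\Lambda$ such that both norms are less than $1$. On the range of $\pr_\Lambda$ we have
\[
 (D-\mu)\pr_\Lambda Q=1-\pr_\Lambda R\pr_\Lambda,\qquad
 \pr_\Lambda Q\,(D-\mu)=1-\pr_\Lambda R'\pr_\Lambda .
\]
So the closed operator $D-\mu$ is bijective there, and its inverse is bounded.
\end{proof}

\begin{prop}\label{upper}
$\Spec_{L^p}(D)\subset\sigma_p$.
\end{prop}

\begin{proof}
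Let $\mu\in\Spec_{L^p}(D)$. By Lemma~\ref{sep} we have $\mu\in\Spec_{L^p}(D^{(\lambda)})$ for some $\lambda\geq\lambda_0$. Apply Proposition~\ref{rep} to $P=D^{(\lambda)}$. As $\sigma_p$ is invariant under conjugation, it suffices to show that $\mu'\in\sigma_p$.

If $V$ consists of $L^2$-sections, then $\mu'\in\spp$ by Lemma~\ref{ev}. Otherwise we use \eqref{square}, Proposition~\ref{growth}, the equality $c_{E_\lambda}=c_S$, and Proposition~\ref{modes}. They give a unit vector $v$ with
\[
 \mu'^2=\lambda^2+|\varrho_\fk|^2-c(V)\in\Pi\big(\lambda^2+\delta(v)^2,\tfrac t2h(v)\big)
 \subset\Pi\big(\lambda_0^2+\delta(v)^2,\tfrac t2h(v)\big).
\]
Since $\frac t2=\big|\frac1p-\frac12\big|$, this means $\mu'\in\sigma_p$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of test sections on $X$}\label{sec.test}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

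Let $r:=\dist(o,\cdot\,)$. We call a smooth section $u$ of a homogeneous bundle \emph{$p$-moderate} if $e^{-\varepsilon r}u\in L^p$ for all $\varepsilon>0$. The first lemma is a version of Shnol's classical argument.

\begin{lem}\label{shnol}
Let $P$ be as in Section~\ref{sec.alg}, and let $u\neq0$ solve $Pu=\mu u$. If $u$ is $p$-moderate, then so is $\nabla u$, and $\mu\in\Spec_{L^p}(P)$. If $u\in L^2$, then $u$ is $p$-moderate.
\end{lem}

\begin{proof}
By Lemma~\ref{param} we have $u=R'u$. So there are $C$ and $r_0$ with
\begin{equation}\label{local}
 |u(x)|+|\nabla u(x)|\leq C\int_{B_{r_0}(x)}|u|\qquad\text{for all }x\in X.
\end{equation}
If $u\in L^2$, this gives $u\in L^2\cap L^\infty\subset L^p$.

For $0<\varepsilon\leq1$ let $w:=\exp(-\varepsilon\sqrt{1+r^2})$. On a ball of radius $r_0$ it varies at most by the factor $e^{2r_0}$. Integration over such balls is a bounded operator on $L^p$, so \eqref{local} gives $\|w\nabla u\|_p\leq C\|wu\|_p$ with $C$ independent of $\varepsilon$. By Hessian comparison, $\sqrt{1+r^2}$ has bounded first and second derivatives, so $|\nabla w|+|\nabla^2w|\leq C\varepsilon w$. Therefore
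\[
 \|(P-\mu)(wu)\|_p=\|[P,w]u\|_p\leq C\varepsilon\big(\|wu\|_p+\|w\nabla u\|_p\big)\leq C'\varepsilon\|wu\|_p .
\]
Letting $\varepsilon\to0$, we see that $P-\mu$ is not bounded below.
\end{proof}

\begin{lem}\label{test}
Let $v\in\fa^+$ be a unit vector, let $\sigma$ be a tempered representation of $L_v$ with $\Hom_{K_v}(\sigma,E)\neq0$, and let $|\Im\kappa|\leq t|\rho_v|$. Then $E$ has a $p$-moderate section $u\neq0$ with
\[
 -C_\fg u=(\kappa^2-c(\sigma))\,u .
\]
If $X$ has no Euclidean factor and $|\Im\kappa|<t|\rho_v|$, then $u\in L^p$.
\end{lem}

\begin{proof}
If $\rho_v\neq0$, put $\nu:=\pm\ii\kappa\rho_v/|\rho_v|$, with the sign chosen such that $\Re\nu=t'\rho_v$ with $0\leq t'\leq t$. If $\rho_v=0$, then $\kappa$ is real, and we put $\nu:=\ii\kappa\la v,\cdot\,\ra$ and $t':=0$. In both cases $\la\nu,\nu\ra=-\kappa^2$.

Let $\pi:=I(v,\sigma,\nu)$. By (I2) there are a $K$-map $\iota$ from $E$ to $\pi$ and $e\in E$ with $\iota e\neq0$. Set
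\[
 u(g):=\iota^*\pi(g^{-1})\,\iota e .
\]
This is a smooth section of $E$ with $u(1)\neq0$. It solves the equation by (I1). From (I3), \eqref{phi.est} and \eqref{rho.v} we obtain
\[
 |u(k\exp H)|\leq C(1+|H|)^{d'}e^{-(1-t')\rho(H)}\qquad\text{for }k\in K,\ H\in\fa^+ .
\]
Here we used that the right-hand side, viewed as a $K$-biinvariant function on $G$, is invariant under inversion. Now $1-t'\geq2/p$, and the volume density is $O(e^{2\rho(H)})$. So $u$ is $p$-moderate. Under the additional assumptions we have $1-t'>2/p$, and $\rho(H)$ is bounded below on $\fa^+$ by a positive multiple of $|H|$. Then $u\in L^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bundle}]
Propositions~\ref{rep} and~\ref{growth} for $P=\Delta_E=|\varrho_\fg|^2-C_\fg$ show that the spectrum lies in the stated set. Conversely, $L^2$-eigenvalues are in the spectrum by Lemma~\ref{shnol}. By Lemmas~\ref{shnol} and~\ref{test} and by \eqref{rho.v}, the spectrum contains $\Pi(|\varrho_\fg|^2-c(\sigma),\frac t2h(v))$ for every $\sigma$ occurring in \eqref{def.b}. As it is closed, it contains $\Pi(b_E(v),\frac t2h(v))$.
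\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The $L^p$-spectrum on $X\times N$ fills $\sigma_p$}\label{sec.lower}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The test sections of Lemma~\ref{test} are eigenspinors of $D^2$. The spectrum of $D$ is in general not symmetric about $0$, so we still have to show that both square roots occur.

\begin{prop}\label{lower}
Let $v\in\fa^+$ be a unit vector. If $\mu^2\in\Pi(\lambda_0^2+\delta(v)^2,t|\rho_v|)$, then $\mu\in\Spec_{L^p}(D^{(\lambda_0)})$.
\end{prop}

\begin{proof}
The set of these $\mu$ has no isolated points, and the spectrum is closed. So we may assume that $\zeta:=\mu^2-\lambda_0^2\neq0$. Write $\zeta=\delta(v)^2+\kappa^2$ with $|\Im\kappa|\leq t|\rho_v|$. Apply Lemma~\ref{test} to $E=E_{\lambda_0}$ and to a representation $\sigma$ that attains the supremum in Proposition~\ref{modes}. By \eqref{square} we obtain a $p$-moderate section $u\neq0$ with $D_1^2u=\zeta u$ and $D_2^2u=\lambda_0^2u$.

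Define an involution $\Theta$ on sections of $E_{\lambda_0}$ by $(\Theta f)(g):=f(\theta g)$. It is a fibrewise isometry covering the geodesic symmetry at $o$, so it preserves $p$-moderate sections. It commutes with $D_2$. It anticommutes with $D_1$, because $\theta=-1$ on $\fp$. Let
\[
 \cW:=\operatorname{span}\big\{\Theta^iD_1^jD_2^k\,u\ \big|\ i,j,k\in\{0,1\}\big\}.
\]
This finite-dimensional space is invariant under $\Theta$, $D_1$ and $D_2$, and on it $D_1^2=\zeta$ and $D^2=\mu^2$. Its elements are $p$-moderate, by Lemma~\ref{shnol} for $P=D_1^2$.

On $\cW$ the operator $D_1$ anticommutes with the invertible operator $\Theta$, and $D_2$ anticommutes with the invertible operator $D_1$. So both have trace zero, and so does $D$. Hence $\mu$ and $-\mu$ are both eigenvalues of $D|_\cW$. Lemma~\ref{shnol} for $P=D^{(\lambda_0)}$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
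One inclusion is Proposition~\ref{upper}. By Lemmas~\ref{ev}, \ref{shnol} and~\ref{sep}, the spectrum contains $\spp$. By Proposition~\ref{lower}, Lemma~\ref{sep} and \eqref{rho.v}, it contains the rest of $\sigma_p$.

By \eqref{parab}, $0$ lies in the region of $v$ if and only if $\lambda_0^2+\delta(v)^2\leq h(v)^2(\frac1p-\frac12)^2$. If $\lambda_0>0$, then $0\notin\spp$, and the criterion for invertibility follows. Let $\lambda_0=0$. If $\delta(v)=0$ for some $v$, then $0\in\sigma_p$. Otherwise $\varrho_\fk$ commutes with no unit vector of $\fp$. Then $X$ is exceptional by Theorem~\ref{gs}, and $0\in\spp$.
\end{proof}

\begin{rem}\label{finite}
(i) By Proposition~\ref{lower}, $\sigma_p$ does not change if $h(v)$ is replaced by $2|\rho_v|$. For $v\in\fa^+$, both $\rho_v$ and $\fk_v$ depend only on the set of simple roots that vanish at $v$. So finitely many regions suffice.

(ii) Let $\ft_v\subset\ft$ be maximal tori of $\fk_v$ and $\fk$, and let $W_\fk$ be the Weyl group of $\fk$. The maximum $m$ in the proof of Proposition~\ref{modes} is attained on $\ft_v$, where $q_\fk=\max_{w\in W_\fk}\la w\varrho_\fk,\cdot\,\ra$. This gives the finite formula
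\[
 \delta(v)=\min_{w\in W_\fk}\dist(w\varrho_\fk,\ft_v).
\]

(iii) Suppose that $X$ has no Euclidean factor and that $p>2$. If $\mu^2=\lambda_0^2+\delta(v)^2+\kappa^2\neq\lambda_0^2$ with $|\Im\kappa|<h(v)(\frac12-\frac1p)$, then $\cW\subset L^p$ by Lemma~\ref{test} and \eqref{local}. So $\mu$ is an $L^p$-eigenvalue of $D$.
\end{rem}

In the examples, $p\in[1,\infty]$ is arbitrary and $s:=\big|\frac1p-\frac12\big|$.

\begin{example}[Constant curvature]
For the $(k+1)$-dimensional space of curvature $-c^2<0$ we have $h\equiv ck$, $\fk=\mathfrak{so}(k+1)$ and $\fk_v=\mathfrak{so}(k)$. If $k$ is even, these algebras have the same rank. If $k$ is odd, the last coordinate of $\varrho_\fk=(\frac{k-1}2,\dots,1,0)$ vanishes. In both cases $\delta\equiv0$. For $c=0$ we have $\fk=0$ and $h\equiv\delta\equiv0$. This is \cite[Theorem 1.1]{AG}.
\end{example}

\begin{example}[Noncompact complex Grassmannians]\label{grass}
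Let $X=\mathrm{SU}(a,b)/\mathrm S(\mathrm U(a)\times\mathrm U(b))$, $a\geq b\geq1$, with $B(Y,Z)=\frac12\tr(YZ)$. A unit vector $v$ is an $(a\times b)$-matrix with singular values $v_1\geq\dots\geq v_b\geq0$, $\sum v_i^2=1$, and $h(v)=2\sum_i(a+b+1-2i)v_i$. The maximum of $h$ over the unit vectors of rank $j$ is
\[
 h_j=2\Big(\sum_{i=1}^j(a+b+1-2i)^2\Big)^{1/2}.
\]
For $v$ of rank $j$, the torus $\ft_v$ is obtained by equating $j$ diagonal entries of the first block with $j$ diagonal entries of the second. By Remark~\ref{finite}(ii), $\delta(v)^2$ is the minimum of $\sum_{i=1}^j(x_i-y_i)^2$ over distinct $x_i\in\{\frac{a-1}2,\frac{a-3}2,\dots,\frac{1-a}2\}$ and distinct $y_i\in\{\frac{b-1}2,\frac{b-3}2,\dots,\frac{1-b}2\}$. This is $0$ if $a+b$ is even and $j/4$ if $a+b$ is odd. Hence
\[
 \sigma_p=\begin{cases}
 \{\mu\mid\mu^2\in\Pi(\lambda_0^2,h_bs)\}&\text{if $a+b$ is even},\\[1mm]
 \Spec(D^N)\cup\bigcup_{j=1}^b\{\mu\mid\mu^2\in\Pi(\lambda_0^2+\frac j4,h_js)\}&\text{if $a+b$ is odd}.
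 \end{cases}
\]
In the second case none of the $b$ regions can be omitted if $s>0$ is small. Indeed, by \eqref{parab} the union of the parabolic regions is bounded by
\[
 x=\lambda_0^2+\min_j\Big(\frac j4-h_j^2s^2+\frac1{h_j^2}\cdot\frac{y^2}{4s^2}\Big).
\]
The sequence $h_j^{-2}$ is strictly decreasing and strictly convex. So for small $s$ each $j$ is the only minimizer for some $y$.
\end{example}

\begin{example}[Rank one]
Normalize the curvature to lie in $[-4,-1]$. The complex hyperbolic space of complex dimension $n\geq2$ is the case $(a,b)=(n,1)$ of Example~\ref{grass}. So $h\equiv2n$, with $\delta\equiv0$ for odd $n$ and $\delta\equiv\frac12$ for even $n$. For $p=2$ and $N$ a point this agrees with \cite{CP}. The quaternionic hyperbolic space of dimension $4n$ has $h\equiv4n+2$, and the octonionic plane has $h\equiv22$. Their $L^2$-spectrum is $\R$ by \cite{CP}, so $\delta\equiv0$.

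Let $X$ be the complex hyperbolic plane, and suppose that $\lambda_0$ is an eigenvalue of $D^N$ but $-\lambda_0$ is not. Then $\lambda_0\in\sigma_p$ for all $p$, whereas $-\lambda_0\in\sigma_p$ if and only if $s\geq\frac18$.
\end{example}

\begin{example}[$\mathrm{SL}(3,\R)/\mathrm{SO}(3)$]
Let $B(Y,Z)=\tr(YZ)$, and let $N$ be a point. If $v$ has a double eigenvalue, then $\fk_v$ is a maximal torus of $\fk$, so $\delta(v)=0$, and $h(v)=\sqrt6$. For all other $v$ we have $\fk_v=0$ and $\delta(v)^2=|\varrho_\fk|^2=\frac18$, and the maximum of $h$ is $\sqrt8$. Thus
\[
 \sigma_p=\big\{\mu\ \big|\ |\Im\mu|\leq\sqrt6\,s\big\}\ \cup\
 \big\{\mu\ \big|\ \mu^2\in\Pi(\tfrac18,\sqrt8\,s)\big\}.
\]
By \eqref{parab}, the second set contains the strip exactly when $s\geq\frac14$. For $\frac43<p<4$, $p\neq2$, neither set contains the other, and $\{\mu^2\mid\mu\in\sigma_p\}$ is not convex.
\end{example}

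\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{General notes on invariant elliptic operators}\label{app}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $P$ be a formally self-adjoint, $G$-invariant elliptic differential operator of positive order on a $G$-equivariant Hermitian bundle over $M=X\times N$. The case $M=X$ is included. The first lemma is well known, cf.\ \cite{CM} for homogeneous spaces.

\begin{lem}\label{param}
For $\mu\in\C$ there is a $G$-invariant, properly supported pseudodifferential operator $Q$ such that
\[
 (P-\mu)Q=1-R,\qquad Q(P-\mu)=1-R'
\]
on distributions, where $R$ and $R'$ have smooth $G$-invariant kernels supported within a bounded distance of the diagonal. The operators $Q$, $R$, $R'$ and $PR'$ are bounded on $L^q$ for all $q\in[1,\infty]$.
\end{lem}

\begin{proof}
The action of $G$ on $M$ is proper and cocompact. So there is $\chi\in C_c^\infty(M)$ with $\int_G\chi(g^{-1}x)\dd g=1$ for all $x$. Let $Q_0$ be any properly supported parametrix of $P-\mu$, and put $Q:=\int_G g\,Q_0\chi\,g^{-1}\dd g$. Locally only a compact set of $g$ contributes. Hence $Q$ is an invariant, properly supported pseudodifferential operator of order at most $-1$. It is a right parametrix, and by ellipticity also a left parametrix.

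By cocompactness all kernels in question are supported within a bounded distance of the diagonal, and they are uniformly $O(\dist(x,y)^{1/2-\dim M})$. Schur's test gives the bounds on $L^q$.
\end{proof}

\begin{lem}\label{dual}
For $1\leq q<\infty$ the adjoint of $P$ on $L^q$ is $P$ on $L^{q^*}$. In particular, $\Spec_{L^{q^*}}(P)=\{\bar\mu\mid\mu\in\Spec_{L^q}(P)\}$.
\end{lem}

\begin{proof}
By the definition of the domains, $P$ on $L^{q^*}$ is the adjoint of $P|_{C_c^\infty}$. So it suffices to show that $C_c^\infty$ is a core for $P$ on $L^q$. Let $u,Pu\in L^q$, and use Lemma~\ref{param} with $\mu=0$. Choose $f_n,g_n\in C_c^\infty$ with $f_n\to Pu$ and $g_n\to u$ in $L^q$. Then $u_n:=Qf_n+R'g_n\in C_c^\infty$ converges to $QPu+R'u=u$. Also $Pu_n=(1-R)f_n+PR'g_n$ converges in $L^q$, and its limit is $Pu$ because $P$ is closed.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} B.~Ammann and N.~Gro\ss e, $L^p$-spectrum of the Dirac operator on products with hyperbolic spaces. \emph{Calc. Var. Partial Differential Equations} 55 (2016). arXiv:1405.2830.

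\bibitem{AS} M.~Atiyah and W.~Schmid, A geometric construction of the discrete series for semisimple Lie groups. \emph{Invent. Math.} 42 (1977), 1--62. Erratum: 54 (1979), 189--192.

\bibitem{Ba} R.~H.~Bamler, Stability of symmetric spaces of noncompact type under Ricci flow. \emph{Geom. Funct. Anal.} 25 (2015). arXiv:1011.4267.

\bibitem{BW} A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed. Amer. Math. Soc., 2000.

\bibitem{Bu} U.~Bunke, The spectrum of the Dirac operator on the hyperbolic space. \emph{Math. Nachr.} 153 (1991), 179--190.

\bibitem{CP} R.~Camporesi and E.~Pedon, The continuous spectrum of the Dirac operator on noncompact Riemannian symmetric spaces of rank one. \emph{Proc. Amer. Math. Soc.} 130 (2002), 507--516.

\bibitem{Ca} G.~Carron, Estim\'ees des noyaux de Green et de la chaleur sur les espaces sym\'etriques. \emph{Anal. PDE} 3 (2010). arXiv:0802.3111.

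\bibitem{CG} N.~Charalambous and N.~Gro\ss e, On the $L^p$ spectrum of the Dirac operator. \emph{J. Geom. Anal.} 33 (2023). arXiv:2110.07295.

\bibitem{CL} N.~Charalambous and Z.~Lu, $L^p$-spectral theory for the Laplacian on forms. arXiv:2401.02136.

\bibitem{CM} A.~Connes and H.~Moscovici, The $L^2$-index theorem for homogeneous spaces of Lie groups. \emph{Ann. of Math.} 115 (1982), 291--330.

\bibitem{DST} E.~B.~Davies, B.~Simon and M.~Taylor, $L^p$ spectral theory of Kleinian groups. \emph{J. Funct. Anal.} 78 (1988), 116--136.

\bibitem{GV} R.~Gangolli and V.~S.~Varadarajan, \emph{Harmonic analysis of spherical functions on real reductive groups}. Springer, 1988.

\bibitem{Go} R.~Godement, A theory of spherical functions.~I. \emph{Trans. Amer. Math. Soc.} 73 (1952), 496--556.

\bibitem{GS} S.~Goette and U.~Semmelmann, The point spectrum of the Dirac operator on noncompact symmetric spaces. \emph{Proc. Amer. Math. Soc.} 130 (2002). arXiv:math/9903177.

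\bibitem{He} C.~Herz, Sur le ph\'enom\`ene de Kunze--Stein. \emph{C. R. Acad. Sci. Paris S\'er. A} 271 (1970), 491--493.

\bibitem{HP} J.-S.~Huang and P.~Pand\v zi\'c, \emph{Dirac operators in representation theory}. Birkh\"auser, 2006.

\bibitem{Ko} B.~Kostant, On convexity, the Weyl group and the Iwasawa decomposition. \emph{Ann. Sci. \'Ecole Norm. Sup.} 6 (1973), 413--455.

\bibitem{La} R.~P.~Langlands, On the classification of irreducible representations of real algebraic groups. In \emph{Representation theory and harmonic analysis on semisimple Lie groups}, Amer. Math. Soc., 1989, 101--170.

\bibitem{Pa} R.~Parthasarathy, Dirac operator and the discrete series. \emph{Ann. of Math.} 96 (1972), 1--30.

\bibitem{St} K.-T.~Sturm, On the $L^p$-spectrum of uniformly elliptic operators on Riemannian manifolds. \emph{J. Funct. Anal.} 118 (1993), 442--453.

\bibitem{Ta} M.~E.~Taylor, $L^p$-estimates on functions of the Laplace operator. \emph{Duke Math. J.} 58 (1989), 773--793.

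\bibitem{Wa} N.~R.~Wallach, \emph{Real reductive groups I}. Academic Press, 1988.

\end{thebibliography}

\end{document}
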